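\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\M}{\mathrm M}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\bsl}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
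\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[A short proof of the asymptotics for Hecke eigenvalues]{A short proof of the asymptotic formulas for Hecke eigenvalues on compact arithmetic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorems of Ramacher and Wakatsuki on sums of Hecke eigenvalues over the Laplace spectrum of a compact arithmetic quotient, both for the full spectrum and for a fixed $K$-type. Fourier integral operators and the Fourier inversion of orbital integrals are replaced by a commutator identity, finite propagation speed, and an integral in one variable. For a fixed $K$-type the remainder improves to $O(\mu^{n-1}\log\mu)$, where $n$ is the dimension of the symmetric space, with polynomial dependence on the Hecke operator.
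\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we reprove by elementary means the asymptotic formulas of Ramacher and Wakatsuki \cite{RW} for sums of Hecke eigenvalues. Formulas of this kind go back to Sarnak \cite{Sar} for $\SL(2,\R)$. For spherical forms they were extended to $\SL(2,\C)$ by Imamoglu--Raulf \cite{IR}, to general linear groups by Matz \cite{Matz} and Matz--Templier \cite{MT}, and to split groups by Finis--Matz \cite{FM} and Finis--Lapid \cite{FL}. Arbitrary $K$-types were first treated in \cite{RW}. Such formulas contain Weyl's law, compare \cite{DKV}, and are the input for Plancherel and Sato--Tate theorems in families \cite{ST}.

There are two statements to prove. Let $H\subset\SL(N)$ be a connected semisimple group over $\Q$ with $H(\Q)\bsl H(\A)$ compact, $K$ a maximal compact subgroup of $G:=H(\R)$, and $d:=\dim G$. Consider the trace of a Hecke operator with denominator $q$ on the forms of fixed level and Laplace eigenvalue at most $\mu^2$. For the full spectrum we evaluate it up to $O(\mu^{d-1}q^{d+1})$, see Theorem \ref{thm:main}. For a fixed $K$-type and $H$ simple over $\Q$ we evaluate it up to $O(\mu^{n-1}q^{d+\nu}\log\mu)$, where $n=\dim G/K$ and $\nu$ is the number of simple factors of $H$ over $\C$, see Theorem \ref{thm:equiv}. These results contain \cite[Theorems 4.3 and 5.5]{RW}, including the bounds stated there for the exponent of $q$. In the second case, the exponent of $\mu$ in \cite{RW} is $n-1+\frac2{n+1}+\varepsilon$.

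The proof in \cite{RW} rests on uniform expansions of smoothed spectral kernels and of their equivariant versions, obtained in \cite{RW21} with Fourier integral operators. For a fixed $K$-type it also needs a bound for singular orbital integrals, which comes from Herb's Fourier inversion formula and Harish-Chandra's limit formula. We use none of these, and argue in three steps. First, taking the trace of a commutator yields Weyl's law with sharp remainder. Second, finite propagation speed turns this into the bound $\mu^{n-1}/\dist(x,y)$ for the unsmoothed spectral function. Third, the displacement function of a non-central rational element dominates a linear form, so that this bound can be integrated. No distinction between types of conjugacy classes is needed. Beyond basic elliptic theory, the only analytic results we quote are finite propagation speed and the leading term of Weyl's law, the latter merely to identify a constant.

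Several ingredients are classical. The sharp Weyl law is due to Levitan, Avakumovi\'c, and H\"ormander, see \cite{Hor}, and \cite{Ivr} for vector bundles. Our derivation of it uses the Thomas--Reiche--Kuhn sum rule, and is modelled on the way Harrell--Hermi \cite{HH} and Harrell--Stubbe \cite{HS} pass from sum rules to differential inequalities for Riesz means. Their inequalities are one-sided, and the additional point here is a two-sided version. Commutators also underlie Guillemin's proof of the leading term \cite{Gui}. The use of finite propagation speed follows Cheeger--Gromov--Taylor \cite{CGT}, and for scalar operators the resulting bound is a weak form of the asymptotics in \cite{Hor}. The general plan of combining the decay of a kernel away from $K$ with the smallness of the set of almost fixed points is that of \cite{MT,BM,RW}.

The paper is organized as follows. Section \ref{sec:pgl} illustrates the results for $\PGL(m,\R)$, and Section \ref{sec:spec} contains the two analytic steps. The non-equivariant and the equivariant formula are proved in Sections \ref{sec:noneq} and \ref{sec:eq}, and two examples close the paper. We write $a\ll b$ for $a=O(b)$, and $\varpi_n$ for the volume of the unit ball in $\R^n$. Implied constants may depend on the group, the level, and the $K$-type, but never on $\mu$ or the Hecke operator. Points in different components of a manifold have distance $\infty$.

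\section{The results for $\PGL(m,\R)$ and the idea of the proof}\label{sec:pgl}

This section serves only as an illustration and is not used later. Let $D$ be a central division algebra of degree $m\geq2$ over $\Q$ that splits over $\R$, and $H:=\PGL(1,D)$. Then $G=\PGL(m,\R)$, $d=m^2-1$, $n=m(m+1)/2-1$, and $\nu=1$. For a Hecke operator with denominator $q=p^\kappa$ our two remainders are
\[
O\big(\mu^{d-1}p^{m^2\kappa}\big)\qquad\text{and}\qquad O\big(\mu^{n-1}p^{m^2\kappa}\log\mu\big),
\]
compare \cite[Theorem 2.1]{RW}, where the power of $p$ is $p^{m^4\kappa}$.

To see where they come from, let $m=2$. The trace is an integral of the spectral function over pairs $(\gamma x,x)$, and only $O(q^3)$ rational elements $\gamma$ move some point of a fundamental domain by less than $1$. The identity gives the main term. On $G$, every other $\gamma$ moves all points of the domain by $\gg1/q$, and the first remainder follows at once. On the hyperbolic plane $G/K$, it may have fixed points. However, its displacement is always $\gg 1/q$ times the distance to some geodesic. Integrating the reciprocal, cut off at height $\mu$, costs a factor $q\log\mu$.

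\section{Spectral asymptotics for connection Laplacians}\label{sec:spec}

Let $Y$ be a closed Riemannian manifold of dimension $n\geq1$, possibly disconnected, and $E$ a Hermitian vector bundle over $Y$ with unitary connection $\nabla$. Put $\Delta:=\nabla^*\nabla+c$ with a constant $c\geq0$. Let $\{\psi_j\}$ be an orthonormal basis of eigensections with eigenvalues $\lambda_j=\mu_j^2$, $\mu_j\geq0$, and set $\cN(\lambda):=\#\{j\mid\lambda_j\leq\lambda\}$. We quote two standard facts.
\begin{itemize}
\item[(W)] One has $\cN(\lambda)\sim C_E\lambda^{n/2}$ with $C_E:=(2\pi)^{-n}\varpi_n\vol(Y)\operatorname{rank}E$, see \cite[Chapter 2]{BGV}.
\item[(P)] For every smooth section $\psi$, the support of $\cos(t\sqrt\Delta)\psi$ lies within distance $|t|$ of that of $\psi$. This follows from the energy inequality for the wave equation, see \cite{Che}.
\end{itemize}

\subsection{Weyl's law by commutators}

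\begin{prop}\label{prop:weyl}
For $\mu\geq1$ one has $\cN(\mu^2)=C_E\,\mu^n+O(\mu^{n-1})$.
\end{prop}

\begin{proof}
Let $\lambda\geq1$. For a differential operator $A$ on $E$ put $A_{jk}:=\langle A\psi_k,\psi_j\rangle$ and $\Tr_\lambda A:=\sum_{\lambda_j\leq\lambda}A_{jj}$. Since $\|\nabla\psi_j\|^2\leq\lambda_j$, at most one integration by parts gives
\begin{equation}\label{eq:order}
\Tr_\lambda A\ll_A\lambda^{m/2}\cN(\lambda)\qquad\text{if $A$ has order $m\leq2$.}
\end{equation}
Write $\sum'$ for summation over the pairs $(j,k)$ with $\lambda_j\leq\lambda<\lambda_k$. By Parseval's identity,
\begin{equation}\label{eq:comm}
\Tr_\lambda[A,B]={\sum}'\,(A_{jk}B_{kj}-B_{jk}A_{kj}),
\end{equation}
because the terms with $\lambda_j,\lambda_k\leq\lambda$ cancel. If $A$ is symmetric or skew-symmetric, the choice $B=[\Delta,A]$ yields the sum rule
\begin{equation}\label{eq:sumrule}
2\,{\sum}'\,(\lambda_k-\lambda_j)|A_{jk}|^2=\big|\Tr_\lambda[A,[\Delta,A]]\big|.
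\end{equation}

Let $u$ be a smooth real function, $v$ a real vector field, and $V:=\nabla_v+\frac12\operatorname{div}v$, which is skew-symmetric. All principal symbols being scalar, $[u,[\Delta,u]]$ has order $0$ and $[V,[\Delta,V]]$ has order at most $2$. We apply \eqref{eq:comm}, and then the Cauchy--Schwarz inequality together with \eqref{eq:sumrule} and \eqref{eq:order}, to get
\begin{equation}\label{eq:key}
\begin{split}
\big|\Tr_\lambda[V(\Delta-\lambda),u]\big|
&=\Big|{\sum}'\,\big((\lambda_k-\lambda)V_{jk}u_{kj}+(\lambda-\lambda_j)u_{jk}V_{kj}\big)\Big|\\
&\leq{\sum}'\,(\lambda_k-\lambda_j)\,|V_{jk}|\,|u_{jk}|\ \ll\ \lambda^{1/2}\cN(\lambda).
\end{split}
\end{equation}

Now embed $Y$ smoothly in a Euclidean space. Let $u_a$ be the coordinate functions, and $v_a$ the Euclidean orthogonal projections of the coordinate vectors to $TY$. Then $\sum_a du_a(w)\,v_a=w$ for all $w\in TY$. Hence $\sum_a[V_a,u_a]=\sum_a du_a(v_a)=n$, and $\sum_a v_a\otimes\grad u_a$ is the inverse of the metric of $Y$. As $[\Delta,u]+2\nabla_{\grad u}$ has order $0$, it follows that $\sum_aV_a[\Delta,u_a]=2\Delta+D$ with $D$ of order at most $1$. Thus
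\[
\sum_a[V_a(\Delta-\lambda),u_a]=2\Delta+D+n(\Delta-\lambda)=2\lambda-(n+2)(\lambda-\Delta)+D.
\]
Put $R(\lambda):=\Tr_\lambda(\lambda-\Delta)=\int_0^\lambda\cN(t)\,dt$. Taking traces, we obtain from \eqref{eq:order} and \eqref{eq:key}
\begin{equation}\label{eq:ode}
(n+2)R(\lambda)=2\lambda\,\cN(\lambda)\big(1+O(\lambda^{-1/2})\big).
\end{equation}
For large $\lambda$, the locally Lipschitz function $\log(\lambda^{-1-n/2}R(\lambda))$ therefore has derivative $O(\lambda^{-3/2})$ almost everywhere, and so equals a constant plus $O(\lambda^{-1/2})$. Inserting this in \eqref{eq:ode} gives $\cN(\lambda)=C\lambda^{n/2}(1+O(\lambda^{-1/2}))$, and $C=C_E$ by (W).
\end{proof}

\subsection{The spectral function off the diagonal}

Call $(Y,E,\nabla)$ \emph{locally homogeneous} if there is an $r_0\in(0,1]$ such that any two balls of radius $2r_0$ are related by a center-preserving isometry that lifts to a unitary isomorphism of bundles with connection. For a rapidly decreasing function $h$ put
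\[
K_h(x,y):=\sum_jh(\mu_j)\,\psi_j(x)\otimes\psi_j(y)^*.
\]
The spectral function $e(x,y,\mu)$ is the case where $h$ is the characteristic function of $[0,\mu]$.

\begin{prop}\label{prop:off}
If $(Y,E,\nabla)$ is locally homogeneous, then for all $x,y\in Y$ and $\mu\geq1$
\[
\|e(x,y,\mu)\|\ll\frac{\mu^{n-1}}{\mu^{-1}+r},\qquad r:=\min\{1,\dist(x,y)\}.
\]
\end{prop}

\begin{proof}
For an even Schwartz function $h$ one has $h(\sqrt\Delta)=\frac1{2\pi}\int\hat h(t)\cos(t\sqrt\Delta)\,dt$. Suppose that $\supp\hat h\subset(-r_0,r_0)$. By (P), a wave starting in a ball of radius $r_0$ stays in the concentric ball of radius $2r_0$ for $|t|<r_0$. By uniqueness for the wave equation, the local isomorphisms then conjugate $K_h(x,x)$ into $K_h(y,y)$. So the trace of $K_h(x,x)$ is constant, and equals its mean value $\vol(Y)^{-1}\sum_jh(\mu_j)$.

Fix an even Schwartz function $\rho\geq0$ with $\int\rho=1$, $\rho>0$ on $[-1,1]$, and $\supp\hat\rho\subset(-r_0,r_0)$. For an integer $m\geq0$ take $h(s)=\rho(s-m)+\rho(s+m)$. By Proposition \ref{prop:weyl}, an interval $[t,t+1]$ with $t\geq0$ contains $O((1+t)^{n-1})$ of the $\mu_j$, so that $\sum_jh(\mu_j)\ll(1+m)^{n-1}$. With the Cauchy--Schwarz inequality we conclude that
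\begin{equation}\label{eq:window}
\sum_{m\leq\mu_j<m+1}|\psi_j(x)|\,|\psi_j(y)|\ll(1+m)^{n-1}.
\end{equation}
If $r\leq1/\mu$, the assertion follows by summing over $m\leq\mu$.

If $r>1/\mu$, take instead $h(s):=\int_{-\mu}^\mu r\rho(r(s-t))\,dt$. Then $\supp\hat h\subset(-r,r)$, so $K_h(x,y)=0$ by (P). At $s\geq0$, this function differs from the characteristic function of $[0,\mu]$ by at most $\int_{|t|\geq r|s-\mu|}\rho(t)\,dt\ll(1+r|s-\mu|)^{-n-1}$. Hence \eqref{eq:window} gives
\[
\|e(x,y,\mu)\|\ll\sum_{m\geq0}\frac{(1+m)^{n-1}}{(1+r|m-\mu|)^{n+1}}\ll\frac{\mu^{n-1}}r+\frac1{r^n}\ll\frac{\mu^{n-1}}r.\qedhere
\]
\end{proof}

\section{Non-equivariant asymptotics for sums of Hecke eigenvalues}\label{sec:noneq}

\subsection{Preliminaries}

Let $H\subset\SL(N)$ be a non-trivial connected semisimple group over $\Q$ with center $Z_H$, and assume that $[H]:=H(\Q)\bsl H(\A)$ is compact. Let $K$ be a maximal compact subgroup of $G:=H(\R)$, with Cartan involution $\theta$ and Cartan decomposition $\g=\mathfrak k\oplus\p$, and put $d:=\dim G$. The inner product $-\operatorname{tr}(\operatorname{ad}X\operatorname{ad}\theta X')$ on $\g$ defines a left-invariant metric on $G$, with Laplace operator $\Delta\geq0$.

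Fix an open compact subgroup $K_0$ of $H(\A_\fin)$, and put
\[
M:=[H]/K_0,\qquad Z:=Z_H(\Q)\cap K_0.
\]
We use the Riemannian measure on $G$ and the Haar measure on $H(\A_\fin)$ with $\vol(K_0)=1$. Let $S_0$ be a finite set of primes such that $K_0=K_{S_0}\prod_{p\notin S_0}K_p$, where $K_p=H(\Q_p)\cap\SL(N,\Z_p)$ is hyperspecial, and in particular maximal compact.

Let $S$ be a finite set of primes disjoint from $S_0$ and $\kappa\geq0$ an integer, and put
\[
p_S:=\prod_{p\in S}p,\qquad q:=p_S^\kappa.
\]
For $\alpha\in H(\Q_S)=\prod_{p\in S}H(\Q_p)$, the condition $\|\alpha\|_S\leq\kappa$ of \cite{RW} says that $p^\kappa\alpha_p^{\pm1}\in\M(N,\Z_p)$ for all $p\in S$. Let $\cB$ be the union of the double cosets $K_0\alpha K_0$ with $\|\alpha\|_S\leq\kappa$, and $\cH_{S,\kappa}$ the space of bi-$K_0$-invariant functions supported in $\cB$. A central element of finite order lies in every maximal compact subgroup, so that
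\begin{equation}\label{eq:center}
Z_H(\Q)\subset K,\qquad Z_H(\Q)\cap\cB=Z.
\end{equation}
Each $f\in\cH_{S,\kappa}$ defines a Hecke operator $T_f\phi(x):=\int f(b)\phi(xb)\,db$, which commutes with $\Delta$ and $K$. For the characteristic function of $K_0\alpha K_0$ this is the usual operator $T_{K_0\alpha K_0}$.

To treat both theorems at once, let $L$ be either $\{1\}$ or $K$, with $G$ non-compact in the second case, and put $n:=\dim G/L$. Let $\sigma$ be an irreducible unitary representation of $L$ of dimension $d_\sigma$ that is trivial on $Z\cap L$, and set
\[
\mathrm L^2_\sigma(M):=(\mathrm L^2(M)\otimes\sigma^\vee)^L.
\]
For $L=\{1\}$ this is $\mathrm L^2(M)$. Denote by $\Theta(f,\mu)$ the trace of $T_f$ on the sum of the eigenspaces of $\Delta$ in $\mathrm L^2_\sigma(M)$ with eigenvalue at most $\mu^2$. If $\{\phi_j\}$ is any orthonormal basis of joint eigenfunctions, with $\Delta\phi_j=\mu_j^2\phi_j$ and $T_f\phi_j=\lambda_j(f)\phi_j$, then $\Theta(f,\mu)=\sum_{\mu_j\leq\mu}\lambda_j(f)$. We write $\lambda_j(\alpha)$ for the eigenvalues of $T_{K_0\alpha K_0}$.

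\subsection{Reduction to displacement integrals}

Fix a compact set $\Omega=\Omega_\infty\times\Omega_\fin$ with $1\in\Omega$ and $H(\A)=H(\Q)\Omega$. Put $U:=\{g\in G\mid\dist(gL,L)\leq1\}$ and
\[
\Lambda:=H(\Q)\cap\Omega\,(U\times\cB)\,\Omega^{-1}.
\]
As a subset of $G$, $\Lambda$ lies in a compact set independent of $S$ and $\kappa$.

\begin{lem}\label{lem:count}
There is an integer $q_0\geq1$, independent of $S$ and $\kappa$, such that $q_0q\Lambda\subset\M(N,\Z)$. Moreover, $|\Lambda|\ll q^d$ and $\vol(\cB)\ll q^d$.
\end{lem}

\begin{proof}
The first claim holds because $q\alpha$ is integral if $\|\alpha\|_S\leq\kappa$, while the compact sets $(\Omega_\fin K_0)^{\pm1}$ have bounded denominators. Thus $\Lambda$ is a $(q_0q)^{-1}$-separated subset of a fixed compact part of the $d$-dimensional submanifold $G\subset\M(N,\R)$, whence $|\Lambda|\ll q^d$. Finally, for $b\in\cB$ write $(1,b)=\gamma x$ with $\gamma\in H(\Q)$ and $x\in\Omega$. Then $\gamma\in\Lambda$, so $\cB$ is covered by $|\Lambda|$ translates of $\Omega_\fin$.
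\end{proof}

Let $\Lambda'$ consist of the elements of $\Lambda$ that are not in $Z_H(\Q)\cap L$, and define
\[
J(\gamma,\mu):=\int_{\Omega_\infty}\frac{dg}{\mu^{-1}+\dist(\gamma gL,gL)}.
\]

\begin{prop}\label{prop:red}
For $f\in\cH_{S,\kappa}$ with $|f|\leq1$ and $\mu\geq1$,
\[
\Theta(f,\mu)=f(1)\,\frac{|Z\cap L|\,d_\sigma\vol(M)\,\varpi_n}{(2\pi)^n\vol(L)}\,\mu^n+O\Big(\mu^{n-1}\Big(q^d+\sum_{\gamma\in\Lambda'}J(\gamma,\mu)\Big)\Big),
\]
where $\vol(L)$ is the Riemannian volume, equal to $1$ for $L=\{1\}$.
\end{prop}

\begin{proof}
We first remove torsion. Let $K_1$ be the open subgroup of those elements of $K_0$ whose $3$-adic component lies in the torsion-free group $1+3\M(N,\Z_3)$. For $x\in H(\A)$, the group $H(\Q)\cap x(L\times K_1)x^{-1}$ is finite and torsion-free, hence trivial. So $L\times K_1$ acts freely on $[H]$, and $Y:=[H]/(L\times K_1)$ is a closed manifold, a finite union of quotients of $G/L$, with
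\[
\vol(Y)=[K_0:K_1]\vol(M)/\vol(L).
\]
Let $E\to Y$ be the bundle associated with $\sigma^\vee$, with its canonical connection. It is locally homogeneous, and its sections are the $K_1$-invariant and $L$-equivariant functions on $[H]$ with values in the space of $\sigma^\vee$. On these, $\Delta$ acts as $\nabla^*\nabla+c$, where $c\geq0$ is the Casimir eigenvalue of $\sigma$.

In this proof $\psi_j$, $\mu_j$, and $\cN$ refer to $(Y,E)$. We normalize the $\psi_j$ with respect to the measure on $[H]$, which changes them by a fixed factor. The function $e_\mu(x,y):=\sum_{\mu_j\leq\mu}\langle\psi_j(x),\psi_j(y)\rangle$ on $[H]\times[H]$ then obeys the bound of Proposition \ref{prop:off}, with distances measured between the images in $Y$. Since $T_f$ commutes with $\Delta$ and maps $\mathrm L^2(Y,E)$ into its subspace $\mathrm L^2_\sigma(M)$,
\[
\Theta(f,\mu)=\sum_{\mu_j\leq\mu}\langle T_f\psi_j,\psi_j\rangle=\int_\cB f(b)\int_{[H]}e_\mu(xb,x)\,dx\,db.
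\]

For $z\in Z\cap L$ one has $\psi_j(xz_\fin)=\psi_j(xz_\infty^{-1})=\psi_j(x)$. On the set $(Z\cap L)K_1$ the inner integral is therefore $\cN(\mu^2)$, and $f(b)=f(1)$. This set has volume $|Z\cap L|/[K_0:K_1]$, because $Z\cap K_1=\{1\}$. By Proposition \ref{prop:weyl} it contributes the main term, up to $O(\mu^{n-1})$.

For the remaining $b\in\cB$ we take absolute values, and let $x=(g,y)$ run over $\Omega$. Let $r$ be the distance between $xb$ and $x$ in $Y$. The pairs $(b,x)$ with $r\geq1$ contribute $O(\mu^{n-1}q^d)$ by Proposition \ref{prop:off} and Lemma \ref{lem:count}. If $r<1$, lifting a shortest path to $G/L$ gives $\gamma\in H(\Q)$, $u\in U$, and $k\in K_1$ with
\[
\gamma x=x\cdot(u,bk),\qquad r=\dist(uL,L)=\dist(\gamma gL,gL).
\]
Thus $\gamma\in\Lambda$. In fact $\gamma\in\Lambda'$, for otherwise $\gamma_\fin=bk\in\cB$, and \eqref{eq:center} would give $b\in(Z\cap L)K_1$. For given $\gamma$ and $x$, the element $b$ is confined to the coset $y^{-1}\gamma yK_1$, of volume at most $1$. By Proposition \ref{prop:off}, the pairs belonging to $\gamma$ therefore contribute $O(\mu^{n-1}J(\gamma,\mu))$.
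\end{proof}

\subsection{The non-equivariant formula}

We now take $L=\{1\}$. Put $\delta_\alpha:=1$ if $\alpha\in\prod_{p\in S}K_p$, and $\delta_\alpha:=0$ otherwise.

\begin{thm}[\bf Hecke eigenvalues in the full spectrum]\label{thm:main}
Let $\{\phi_j\}$ be an orthonormal basis of joint eigenfunctions in $\mathrm L^2(M)$. For every finite set $S$ of primes outside $S_0$, every $\alpha\in H(\Q_S)$ with $\|\alpha\|_S\leq\kappa$, and all $\mu\geq1$,
\[
\sum_{\mu_j\leq\mu}\lambda_j(\alpha)=\delta_\alpha\frac{\vol(M)\,\varpi_d}{(2\pi)^d}\,\mu^d+O\big(\mu^{d-1}p_S^{(d+1)\kappa}\big).
\]
\end{thm}

\begin{proof}
If $1\neq\gamma\in\Lambda$, some entry of $\gamma-1$ has absolute value at least $(q_0q)^{-1}$. The inclusion $G\subset\M(N,\R)$ is Lipschitz on compact sets, so $\dist(\gamma g,g)\gg q^{-1}$ for $g\in\Omega_\infty$, and $J(\gamma,\mu)\ll q$. Now apply Proposition \ref{prop:red} to the characteristic function of $K_0\alpha K_0$, and use $|\Lambda|\ll q^d$.
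\end{proof}

Since $d+1<d+N(N+1)$, this proves \cite[Theorem 4.3]{RW}. The proof applies verbatim to any $f\in\cH_{S,\kappa}$ with $|f|\leq1$, with $f(1)$ in place of $\delta_\alpha$. Recall that $f(1)$ is the integral of the Satake transform of $f$ against the Plancherel measure. Dividing by the case $\alpha=1$, we obtain the following.

\begin{cor}[\bf Plancherel density]\label{cor:pl}
For $f\in\cH_{S,\kappa}$ with $|f|\leq1$ and large $\mu$, the mean of $\lambda_j(f)$ over $\mu_j\leq\mu$ equals $f(1)+O(\mu^{-1}p_S^{(d+1)\kappa})$.\qed
\end{cor}

\section{Equivariant asymptotics for sums of Hecke eigenvalues}\label{sec:eq}

From now on $L=K$, the group $G$ is non-compact, and $H=\Res_{F/\Q}H_1$ for a simple connected algebraic group $H_1$ over a number field $F$, a finite center being allowed. Let $\nu$ be the number of simple ideals of $\g_\C$. By \eqref{eq:center}, $\Lambda'$ consists of the non-central elements of $\Lambda$.

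\subsection{Displacement integrals}

The subspace $\g_\nc:=\p+[\p,\p]$ is a non-zero ideal of $\g$, and it is stable under $\Ad(G)$ because $G=\exp(\p)K$. For $\gamma\in G$ let $\eta(\gamma)$ be the operator norm of $\Ad(\gamma)-1$ on $\g_\nc$.

\begin{lem}\label{lem:liouville}
For $\gamma\in\Lambda'$ one has $\eta(\gamma)\gg q^{-\nu}$.
\end{lem}

\begin{proof}
The Lie algebra $\mathfrak h$ of $H$ is that of $H_1$, regarded over $\Q$. It is simple, since any ideal $\mathfrak a$ equals $[\mathfrak h,\mathfrak a]$ and is therefore an $F$-subspace. Hence $\mathrm{Gal}(\overline\Q/\Q)$ permutes the simple ideals of $\g_\C$ transitively. Choose one of them inside $\g_\nc\otimes\C$. It is defined over a number field $F'\subset\C$ of degree $\nu$, and we fix a basis $\{X_i\}$ of it consisting of matrices whose entries are integers of $F'$.

If the rational matrix $\gamma$ commuted with all $X_i$, it would commute with their conjugates, which span $\g_\C$, and would be central. So some $\gamma X_i-X_i\gamma$ has an entry $\xi\neq0$. As $\gamma$ is bounded, all conjugates of $\xi$ are $O(1)$, and $\xi\ll\eta(\gamma)$. By Lemma \ref{lem:count}, $q_0q\xi$ is an integer of $F'$, whence
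\[
1\leq|\mathrm N_{F'/\Q}(q_0q\xi)|\ll q^\nu\eta(\gamma).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:J}
For $\gamma\in\Lambda'$ and $\mu\geq2$ one has $J(\gamma,\mu)\ll\eta(\gamma)^{-1}\log\mu$.
\end{lem}

\begin{proof}
Let $g_0\in\Omega_\infty$ minimize $\delta(g):=\dist(\gamma gK,gK)$ on $\Omega_\infty$. Write $\beta:=g_0^{-1}\gamma g_0=e^Wk$ with $W\in\p$ and $k\in K$, so that $\|W\|=\delta(g_0)$. For $g\in\Omega_\infty$ write $gK=g_0e^XK$ with $X\in\p$. Here $X$ and $W$ lie in a ball of fixed radius $R$, and
\[
\delta(g)=\dist\big(e^We^{\Ad(k)X}K,\,e^XK\big).
\]
Omitting the factor $e^W$ changes this distance by $O(\|W\|)$. The diffeomorphism $X\mapsto e^XK$ from $\p$ to $G/K$ is bi-Lipschitz on bounded sets, and so
\begin{equation}\label{eq:linear}
\|\Ad(\beta)X-X\|\ll\|\Ad(k)X-X\|+\|W\|\ll\delta(g)+\|W\|\leq2\delta(g).
\end{equation}

Let $a$ be the norm of the linear map $A:=\Ad(\beta)-1$ restricted to $\p$. The identity
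\[
A[X_1,X_2]=[AX_1,\Ad(\beta)X_2]+[X_1,AX_2]
\]
shows that $\eta(\beta)\ll a$, and $\eta(\gamma)\ll\eta(\beta)$ because $g_0$ is bounded. By the singular value decomposition there is a unit vector $X_0\in\p$ with $\|AX\|\geq a|\langle X,X_0\rangle|$ for all $X\in\p$. With \eqref{eq:linear} we get $\delta(g)\gg\eta(\gamma)|\langle X,X_0\rangle|$. The measure on $G/K$ has bounded density on the ball $\|X\|\leq R$, so that
\[
J(\gamma,\mu)\ll\int_0^R\frac{dt}{\mu^{-1}+\eta(\gamma)t}=\frac{\log(1+R\,\eta(\gamma)\mu)}{\eta(\gamma)}.
\]
Since $\eta(\gamma)\ll1$, the lemma follows.
\end{proof}

\subsection{The equivariant formula}

Let $n_Z(\alpha):=|Z_H(\Q)\cap(K\cdot K_0\alpha K_0)|$, which equals $|Z|\,\delta_\alpha$ by \eqref{eq:center}, and let $\vol(M/K):=\vol(M)/\vol(K)$ be the orbifold volume.

\begin{thm}[\bf Hecke eigenvalues for a fixed $K$-type]\label{thm:equiv}
Let $\sigma\in\widehat K$ be trivial on $Z$, let $\{\phi_j\}$ be an orthonormal basis of joint eigenfunctions in $\mathrm L^2_\sigma(M)$, and put $n:=d-\dim K$. For every finite set $S$ of primes outside $S_0$, every $\alpha\in H(\Q_S)$ with $\|\alpha\|_S\leq\kappa$, and all $\mu\geq2$,
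\[
\sum_{\mu_j\leq\mu}\lambda_j(\alpha)=\frac{n_Z(\alpha)\,d_\sigma\vol(M/K)\,\varpi_n}{(2\pi)^n}\,\mu^n+O\big(\mu^{n-1}p_S^{(d+\nu)\kappa}\log\mu\big).
\]
\end{thm}

\begin{proof}
Lemmas \ref{lem:count}, \ref{lem:liouville}, and \ref{lem:J} give $\sum_{\gamma\in\Lambda'}J(\gamma,\mu)\ll q^{d+\nu}\log\mu$. Insert this in Proposition \ref{prop:red}.
\end{proof}

This proves \cite[Theorem 5.5]{RW}. Indeed, any embedding $G\subset\SL(N,\R)$ forces $d\leq N^2-1$ and $\nu\leq\operatorname{rank}\g_\C\leq N-1$, so that $d+\nu<N^2+2N$. Moreover, uniformly in $0<s<1$,
\[
\mu^{n-1}\log\mu\ll\mu^{n-1+\frac2{n+1}}\leq s^{-1}\mu^{n-\frac{n-1}{n+1}(1-s)}.
\]
The hypothesis $N\geq n+1$ made there is not needed.

\begin{rem}
In \cite{RW} the symbol $\mathrm L^2_\sigma(M)$ stands both for $(\mathrm L^2(M)\otimes\sigma^\vee)^K$ and for the $\sigma$-isotypic subspace of $\mathrm L^2(M)$. The main term with the factor $d_\sigma$ belongs to the first reading, in which each copy of $\sigma$ is counted once. As a module for $\Delta$ and the Hecke operators, the second space consists of $d_\sigma$ copies of the first, so for it the formula is to be multiplied by $d_\sigma$.
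\end{rem}

Exactly as for Corollary \ref{cor:pl}, we deduce the following.

\begin{cor}[\bf Plancherel density for a fixed $K$-type]
In the situation of Theorem \ref{thm:equiv}, let $f\in\cH_{S,\kappa}$ with $|f|\leq1$. For large $\mu$, the mean of $\lambda_j(f)$ over $\mu_j\leq\mu$ equals $f(1)+O(\mu^{-1}p_S^{(d+\nu)\kappa}\log\mu)$.\qed
\end{cor}

\section{Examples}

We finish by computing the exponents for two of the families in \cite[Section 6]{RW}.

\subsection{Division algebras}
Let $D$ be a central division algebra of degree $m\geq2$ over a number field $F$, and $H:=\Res_{F/\Q}\SL(1,D)$. Then $\nu=[F:\Q]$ and $d=\nu(m^2-1)$. If $G$ is non-compact, Theorem \ref{thm:equiv} holds with $d+\nu=[F:\Q]\,m^2$.

\subsection{Orthogonal groups}
Let $F:=\Q(\sqrt2)$ and $m\geq4$, and let $H_1$ be the special orthogonal group of the form $x_1^2+\dots+x_m^2-\sqrt2\,x_0^2$. Then $G\cong\SO(m,1)\times\SO(m+1)$ has a compact factor, and $G/K$ is hyperbolic $m$-space. Here $d=m(m+1)$ and $\nu=2$, and the remainder for a fixed $K$-type is $O(\mu^{m-1}p_S^{(m^2+m+2)\kappa}\log\mu)$.

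\end{document}
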